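\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\newcommand{\Order}{\mathrm{O}}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\Vec}[1]{\boldsymbol{#1}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\title{A Simple FPTAS for the Volume of a Knapsack Dual Polytope\\
 ---Rounding the Input Once is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of a high dimensional convex body can be approximated efficiently
by a {\em randomized} algorithm, but {\em deterministic} approximation schemes
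are available only for special families.
One such family consists of the knapsack dual polytopes,
each of which is the convex hull of the $n$-dimensional cross-polytope and one integer point.
Khachiyan (1989) proved that their exact volume is {\#}P-hard,
and Ando and Kijima (2016) gave an FPTAS with running time $\Order(n^{10}\epsilon^{-6})$.
We give a short, self-contained proof of the latter theorem.
The volume is a sum over sign vectors, the sum changes little when the point is rounded,
and the rounded sum is evaluated exactly by the subset-sum recurrence.
The resulting algorithm runs in $\Order(n^3\epsilon^{-1})$ time.
\end{abstract}

\section{Introduction}
\subsection{Randomized and deterministic approximation of a volume}
For a convex body given by a membership oracle,
no deterministic polynomial-time algorithm estimates the volume
within a subexponential factor~\cite{Elekes,BF},
whereas Dyer, Frieze and Kannan~\cite{DFK} achieved any relative error with a random walk.
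The lower bound does not apply to an explicitly given polytope.
There the exact volume is {\#}P-hard~\cite{DF},
but one may hope for a deterministic
{\em fully polynomial-time approximation scheme} ({\em FPTAS}\/).

Several positive results concern knapsack constraints.
Dyer~\cite{Dyer} approximately counted knapsack solutions
by rounding the weights, running a dynamic program,
and correcting the effect of the rounding by random sampling.
Deterministic schemes were found by Gopalan, Klivans and Meka~\cite{GKM}
and by \v{S}tefankovi\v{c}, Vempala and Vigoda~\cite{SVV}.
Li and Shi~\cite{LS} and Ando and Kijima~\cite{AK-knapsack} obtained FPTASs
for the volume of a cube cut by a half-space,
and Gunluk~\cite{Gunluk} recently treated a cube cut by
a fixed number of separable monotone convex constraints.

\subsection{The knapsack dual polytope}
The bodies above are described by inequalities.
A {\em ${\cal V}$-polytope} is instead described as the convex hull of a list of points,
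and the number of its facets may be exponential in the length of the list.
A basic example is the {\em knapsack dual polytope}
\begin{equation*}
 P_{\Vec{a}} \defeq \conv\{\pm\Vec{e}_1,\ldots,\pm\Vec{e}_n,\Vec{a}\},
 \qquad \Vec{a}\in\Integer_{\ge 0}^n,
\end{equation*}
where $\Vec{e}_i$ is the $i$-th unit vector.
Khachiyan~\cite{Khachiyan1989,Khachiyan1993} proved that
it is {\#}P-hard to compute $\Vol(P_{\Vec{a}})$.

The main theorem of Ando and Kijima~\cite[Theorem~1.1]{AK} is an FPTAS for $\Vol(P_{\Vec{a}})$
with running time $\Order(n^{10}\epsilon^{-6})$.
Their proof, which is the only earlier one we know of, has four stages.
They approximate $P_{\Vec{a}}$ by an infinite union of shrinking cross-polytopes.
They express the volume of the union by a difference
that involves the intersection of two cross-polytopes.
They bound the cancellation in this difference.
Finally, they design an FPTAS for the intersection,
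using a staircase approximation of a convolution in two variables.

\subsection{Contribution}
We prove their theorem, with a smaller running time, without any of these stages.
\begin{theorem}\label{th:main}
Given $\Vec{a}\in\Integer_{\ge0}^n$ and $0<\epsilon<1$,
a deterministic algorithm computes in $\Order(n^3\epsilon^{-1})$ time\footnote{
 Time counts arithmetic operations, including rounding to an integer,
 as does the bound in~\cite{AK}, which is likewise independent of the size of $\Vec{a}$.
 Lemma~\ref{lem:time} also bounds the lengths of the numbers,
 so the algorithm is an FPTAS in the bit model as well.}
a number $\widehat{V}$ such that
\[
 (1-\epsilon)\Vol(P_{\Vec{a}})\le\widehat{V}\le(1+\epsilon)\Vol(P_{\Vec{a}}).
\]
\end{theorem}
The proof invokes no earlier result.
In particular, it does not call an FPTAS for counting knapsack solutions.
The separate results of~\cite{AK} on intersections of cross-polytopes
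are neither used nor reproved.

\paragraph{Technique/organization}
Section~\ref{sec:sum} cuts $P_{\Vec{a}}$ into simplices with apex $\Vec{a}$,
which expresses the volume as a sum over sign vectors.
Section~\ref{sec:round} contains the point of the paper:
the terms of the sum are $1$-Lipschitz in $\Vec{a}$,
and their average is at least half of the largest entry of $\Vec{a}$.
We may therefore round the entries to $\Order(n/\epsilon)$ levels.\footnote{
 The same argument fails for counting knapsack solutions,
 where the terms are discontinuous indicators and their average may be exponentially small.}
Section~\ref{sec:algo} evaluates the rounded sum exactly and completes the proof.
Section~\ref{sec:faster}, which is not needed for Theorem~\ref{th:main},
saves another factor of $n$.

The individual tools are old.
The decomposition into simplices is a standard one,
and we claim no novelty for the volume formula;
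as we recall it, an equivalent sum underlies Khachiyan's hardness proof.
A similar sum gives the volume of a hyperplane projection of the cross-polytope (see~\cite{NT}).
Scaling by the largest entry before a dynamic program
is the classical approach to knapsack {\em optimization},
going back to Ibarra and Kim~\cite{IK}.
Ando and Kijima~\cite{AK} already note that the volume is computable in polynomial time
when the entries of $\Vec{a}$ are polynomially bounded.
What we add is the observation that the volume is stable under this scaling.

\section{Preliminary}
We write $t^+=\max\{t,0\}$ for $t\in\Real$,
and $\ip{\cdot}{\cdot}$ for the standard inner product.
The letters $\Vec{\sigma}$ and $\Vec{\tau}$ always denote sign vectors in $\{-1,1\}^n$.
The {\em cross-polytope} is
\begin{equation}\label{eq:C}
 C\defeq\conv\{\pm\Vec{e}_1,\ldots,\pm\Vec{e}_n\}
 =\{\Vec{x}\in\Real^n\mid \ip{\Vec{\sigma}}{\Vec{x}}\le 1 \mbox{ for all }\Vec{\sigma}\},
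\end{equation}
and its facets are
\[
 F_{\Vec{\sigma}}\defeq\{\Vec{x}\in C\mid\ip{\Vec{\sigma}}{\Vec{x}}=1\}
 =\conv\{\sigma_1\Vec{e}_1,\ldots,\sigma_n\Vec{e}_n\}.
\]
Since $C$ is convex, $P_{\Vec{a}}$ is the union of the segments
that join $\Vec{a}$ to the points of $C$.
After exchanging two coordinates, we assume that $a_1=\max_i a_i$.

\section{FPTAS by Rounding}
This section proves Theorem~\ref{th:main}. For $\Vec{x}\in\Real^n$, let
\begin{equation}\label{eq:W}
 W(\Vec{x})\defeq\sum_{\Vec{\sigma}}\bigl(1-\ip{\Vec{\sigma}}{\Vec{x}}\bigr)^+ .
\end{equation}

\subsection{Reduction to a sum over sign vectors}\label{sec:sum}
The following lemma is the only geometric step.
\begin{lemma}\label{lem:volume}
$\Vol(P_{\Vec{a}})=W(\Vec{a})/n!$.
\end{lemma}
\begin{proof}
For each $\Vec{\sigma}$ with $\ip{\Vec{\sigma}}{\Vec{a}}<1$, let
$T_{\Vec{\sigma}}=\conv(F_{\Vec{\sigma}}\cup\{\Vec{a}\})\subseteq P_{\Vec{a}}$.
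The simplex with base $F_{\Vec{\sigma}}$ and apex $\Vec{0}$ has volume $1/n!$,
and moving the apex to $\Vec{a}$ multiplies its height by $1-\ip{\Vec{\sigma}}{\Vec{a}}$.
Thus the volumes of the simplices $T_{\Vec{\sigma}}$ add up to $W(\Vec{a})/n!$.
It remains to show that they cover $P_{\Vec{a}}$ and that their overlaps have volume zero.

Let $\Vec{x}\in P_{\Vec{a}}\setminus\{\Vec{a}\}$.
The ray from $\Vec{a}$ through $\Vec{x}$ meets $C$ at or after $\Vec{x}$.
Let $\Vec{y}$ be its last point in $C$.
One of the inequalities $\ip{\Vec{\sigma}}{\cdot}\le1$ in \eqref{eq:C}
is tight at $\Vec{y}$ and fails after $\Vec{y}$.
Then $\Vec{y}\in F_{\Vec{\sigma}}$,
and $\ip{\Vec{\sigma}}{\cdot}$ strictly increases along the ray,
so $\ip{\Vec{\sigma}}{\Vec{a}}<1$.
As $\Vec{x}$ lies between $\Vec{a}$ and $\Vec{y}$, we have $\Vec{x}\in T_{\Vec{\sigma}}$.

Suppose that $\Vec{x}$ also lies in $T_{\Vec{\tau}}$, where $\Vec{\tau}\ne\Vec{\sigma}$.
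Then the same ray passes through a point of $F_{\Vec{\tau}}$.
Since $\ip{\Vec{\tau}}{\Vec{a}}<1$, we have $\ip{\Vec{\tau}}{\cdot}>1$ after that point,
so the point is $\Vec{y}$.
Hence $\Vec{x}\in\conv((F_{\Vec{\sigma}}\cap F_{\Vec{\tau}})\cup\{\Vec{a}\})$.
This set has volume zero, because two distinct facets meet in dimension at most $n-2$.
\end{proof}

\subsection{Reduction to a rounded input}\label{sec:round}
Next, we show that a perturbation which is small compared with $1+a_1$
causes only a small relative error.
\begin{lemma}\label{lem:stable}
If $\Vec{x}\in\Real^n$ satisfies $\|\Vec{x}-\Vec{a}\|_1\le\epsilon(1+a_1)/2$, then
$|W(\Vec{x})-W(\Vec{a})|\le\epsilon W(\Vec{a})$.
\end{lemma}
\begin{proof}
Keeping only the terms of \eqref{eq:W} with $\sigma_1=-1$, and using $t^+\ge t$, we get
\[
 W(\Vec{a})\ \ge\sum_{\Vec{\sigma}:\,\sigma_1=-1}\Bigl(1+a_1-\sum_{i\ge2}\sigma_ia_i\Bigr)
 =2^{n-1}(1+a_1),
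\]
since each $\sigma_i$ with $i\ge 2$ takes the two signs equally often.
When $\Vec{a}$ is replaced by $\Vec{x}$, each of the $2^n$ terms of \eqref{eq:W}
changes by at most $|\ip{\Vec{\sigma}}{\Vec{x}-\Vec{a}}|\le\|\Vec{x}-\Vec{a}\|_1$.
Therefore
\[
 |W(\Vec{x})-W(\Vec{a})|\le 2^n\|\Vec{x}-\Vec{a}\|_1
 \le\epsilon\,2^{n-1}(1+a_1)\le\epsilon W(\Vec{a}). \qedhere
\]
\end{proof}

\subsection{Algorithm and analysis}\label{sec:algo}
The algorithm rounds $\Vec{a}$ to a multiple $\delta\Vec{b}$ of a small integer vector $\Vec{b}$,
and groups the terms of $W(\delta\Vec{b})$ by the value of $\ip{\Vec{\sigma}}{\Vec{b}}$.

\begin{algorithm}\label{alg:main}\ \\
Input: $\Vec{a}\in\Integer_{\ge0}^n$ with $a_1=\max_i a_i$, and $0<\epsilon<1$;\\
1. Set $M:=\lceil 2n/\epsilon\rceil$, $\delta:=(1+a_1)/M$, and
   $b_i:=\lfloor a_i/\delta\rfloor$ for $i=1,\ldots,n$;\\
2. Set $N_0(0):=1$ (every entry $N_i(k)$ that is not assigned is read as $0$);\\
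3. For $i:=1,\ldots,n$ and for each integer $k$ with $|k|\le nM$, set
\[
 N_i(k):=N_{i-1}(k-b_i)+N_{i-1}(k+b_i);
\]
4. Output
\[
 \widehat{V}:=\frac{1}{n!}\sum_{|k|\le nM}N_n(k)\,(1-\delta k)^+ .
\]
\end{algorithm}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:main} outputs $\widehat{V}=W(\delta\Vec{b})/n!$.
It uses $\Order(n^3\epsilon^{-1})$ arithmetic operations
on integers of $\Order(n\log n+\log(1+a_1)+\log M)$ bits.
\end{lemma}
\begin{proof}
Since $0\le b_i<M$, every sum $\pm b_1\pm\cdots\pm b_i$ lies in $[-nM,nM]$.
By induction on $i$, distinguishing the two values of $\sigma_i$,
the entry $N_i(k)$ is the number of $(\sigma_1,\ldots,\sigma_i)\in\{-1,1\}^i$
with $\sigma_1b_1+\cdots+\sigma_ib_i=k$.
Hence the sum in Step~4 is $W(\delta\Vec{b})$.

Step~3 dominates the running time, with $n(2nM+1)=\Order(n^3\epsilon^{-1})$ table entries.
The bound on the bit length holds because $N_i(k)\le 2^n$,
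and $\widehat{V}$ is the ratio of the integers
$\sum_k N_n(k)(M-(1+a_1)k)^+$ and $M\cdot n!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Step~1 gives $0\le a_i-\delta b_i<\delta$ for every $i$, so
$\|\delta\Vec{b}-\Vec{a}\|_1\le n\delta\le\epsilon(1+a_1)/2$.
Lemma~\ref{lem:stable} yields $|W(\delta\Vec{b})-W(\Vec{a})|\le\epsilon W(\Vec{a})$.
Dividing by $n!$ and applying Lemmas~\ref{lem:volume} and~\ref{lem:time}, we obtain
$|\widehat{V}-\Vol(P_{\Vec{a}})|\le\epsilon\Vol(P_{\Vec{a}})$ within the stated time.
\end{proof}

\section{A Faster Choice of Parameters}\label{sec:faster}
At the price of one cited inequality, the same algorithm works with a smaller table.
\begin{proposition}
Theorem~\ref{th:main} holds with running time $\Order(n^2\epsilon^{-1})$.
\end{proposition}
\begin{proof}
Khintchine's inequality, with the constant of Szarek~\cite{Szarek}, states that
\begin{equation}\label{eq:khintchine}
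 \frac{\|\Vec{x}\|_2}{\sqrt2}
 \le\frac{1}{2^n}\sum_{\Vec{\sigma}}|\ip{\Vec{\sigma}}{\Vec{x}}|
 \le\|\Vec{x}\|_2
 \qquad\mbox{for all }\Vec{x}\in\Real^n.
\end{equation}
In Step~1, take $M:=\lceil 3n/\epsilon\rceil$ and $\delta:=(1+\|\Vec{a}\|_1)/M$.
Then $\|\Vec{b}\|_1<M$, so Steps~3 and~4 need only the range $|k|\le M$
and take $\Order(nM)=\Order(n^2\epsilon^{-1})$ time.
By the upper bound in \eqref{eq:khintchine},
\[
 |W(\delta\Vec{b})-W(\Vec{a})|
 \le\sum_{\Vec{\sigma}}|\ip{\Vec{\sigma}}{\delta\Vec{b}-\Vec{a}}|
 \le 2^n\delta\sqrt{n}.
\]
Now pair $\Vec{\sigma}$ with $-\Vec{\sigma}$ in \eqref{eq:W}, and use $(1-t)^++(1+t)^+\ge1+|t|$.
The lower bound in \eqref{eq:khintchine} and $\|\Vec{a}\|_2\ge\|\Vec{a}\|_1/\sqrt{n}$ give
\[
 W(\Vec{a})\ge\frac12\sum_{\Vec{\sigma}}\bigl(1+|\ip{\Vec{\sigma}}{\Vec{a}}|\bigr)
 \ge 2^{n-1}\,\frac{1+\|\Vec{a}\|_1}{\sqrt{2n}}
 =\frac{2^{n-1}\delta M}{\sqrt{2n}}.
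\]
The relative error is thus at most $2\sqrt2\,n/M\le\epsilon$.
\end{proof}

\section{Conclusion}
An FPTAS for the volume of a knapsack dual polytope needs
only one rounding of the input and one exact dynamic program.
Our argument depends on the facets of the cross-polytope
being congruent and indexed by independent signs.
It would be interesting to know which other ${\cal V}$-polytopes
with exponentially many facets admit such a direct treatment.

\end{document}
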